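\documentclass{article}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hyperfootnotes=false]{hyperref}

\def\epsilon{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H_d}
\newcommand{\Md}{\mathcal M_d}
\newcommand{\uM}{\overline{\mathcal M}_d}
\newcommand{\lM}{\underline{\mathcal M}_d}
\newcommand{\Leb}{\mathcal L}
\newcommand{\nn}{\mathcal N}
\newcommand{\csd}{C^k_{s,d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Asymptotics of $k$-nearest neighbor Riesz energies\\ without rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

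\begin{document}
\maketitle

\begin{abstract}
Hardin, Saff, and Vlasiuk found the leading term of the minimal $k$-nearest neighbor Riesz $s$-energy, with weight and external field, on compact sets $A\subset\R^p$ that are $(\Hd,d)$-rectifiable and whose Minkowski content equals their Hausdorff measure. We show that the first hypothesis can be deleted and the second cannot. Among all compact sets of finite $\Hd$-measure, these asymptotics hold for all $s$ and $k$ if and only if $\Md(A)=\Hd(A)$. Some purely unrectifiable sets have this property. The same condition alone implies the poppy-seed bagel theorem for the full Riesz energy for all $s\ge d$, the critical exponent included. The proofs rest on the sharp inequality $\Hd\le\uM$ for general compact sets and on an analysis of its case of equality.
\end{abstract}

{\let\thefootnote\relax
\footnotetext{{\it Mathematics Subject Classification.} Primary 31C20, 28A78; Secondary 28A75, 52A40.}
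\footnotetext{{\it Key words and phrases.} Riesz energy, nearest neighbors, Minkowski content, unrectifiable sets.}}

\section{Introduction and main results}

A standard way to discretize a $d$-dimensional compact set $A\subset\R^p$ is to minimize the Riesz energy $\sum_{i\ne j}\|x_i-x_j\|^{-s}$ over $N$ points of $A$. For $s>d$, the poppy-seed bagel theorem \cite{HS05,BHS08,BHS19} gives the leading term of the minimum and shows that minimizers equidistribute with respect to the Hausdorff measure $\Hd$. Weights \cite{BHS08} and external fields \cite{HSV17} produce other densities. Hardin, Saff, and Vlasiuk \cite{HSV}, building on their framework \cite{HSV20}, obtained such results for every $s>0$ when each point interacts only with its $k$ nearest neighbors.

In their most general form these theorems make two assumptions: $A$ is $(\Hd,d)$-rectifiable, and its Minkowski content $\Md(A)$ equals $\Hd(A)$. Some assumption is needed. Borodachov, Hardin, and Saff \cite{BHS07} exhibited unrectifiable self-similar sets on which the full energy has no leading term for large $s$; see also \cite{RV}. They also proved that on rectifiable sets the Minkowski condition is necessary for the best-packing asymptotics, and for the asymptotics of the full energy when $s$ is sufficiently large.

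Here we determine exactly which compact sets satisfy the main theorem of \cite{HSV}. The Minkowski condition by itself is necessary and sufficient. It does not imply rectifiability. It does force $A$ to be nearly flat around most points at each single small scale, and this is enough to determine the energy.

The results are stated in the rest of this section. Section~\ref{sec:example} constructs a purely unrectifiable set to which they apply. Section~\ref{sec:geometry} contains the geometric measure theory, and Section~\ref{sec:proofs} the energy estimates in both directions. Section~\ref{sec:critical} treats the full interaction at $s=d$.

\subsection{Preliminaries}

Let $1\le d\le p$ be integers and $\|\cdot\|$ the Euclidean norm. (Other norms are allowed in \cite{HSV}; our proofs use the Euclidean structure.) Throughout, $A\subset\R^p$ is nonempty and compact, with $\Hd(A)<\infty$. Write $v_n$ for the volume of the unit ball of $\R^n$, with $v_0=1$, and $S_r$ for the closed $r$-neighborhood of a set $S$. In the definition of $\Hd$, a covering set $S$ has cost $v_d(\diam S/2)^d$. The upper and lower Minkowski contents $\uM(A)$, $\lM(A)$ are the upper and lower limits of
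\[
\frac{\Leb_p(A_r)}{v_{p-d}\,r^{p-d}},\qquad r\downarrow0,
\]
and $\Md(A)$ is their common value, if there is one. A set of finite measure is \emph{$(\Hd,d)$-rectifiable} if countably many Lipschitz images of subsets of $\R^d$ cover $\Hd$-almost all of it. It is \emph{purely unrectifiable} if all its rectifiable subsets are $\Hd$-null.

For a configuration $\omega_N\in A^N$, let $\nu(\omega_N)=N^{-1}\sum_{x\in\omega_N}\delta_x$. For an entry $x$, let $\nn_k(x;\omega_N)$ consist of the $k$ other entries closest to $x$ (all of them, if there are fewer), with ties broken by index. Following \cite{HSV}, define the \emph{$k$-energy}
\begin{equation}\label{eq:energy}
E^k_s(\omega_N;w,V)=\sum_{x\in\omega_N}\sum_{y\in\nn_k(x;\omega_N)}\frac{w(x,y)}{\|x-y\|^s}+N^{s/d}\sum_{x\in\omega_N}V(x),
\end{equation}
and let $\mathcal E^k_s(A,N;w,V)$ be its infimum over $A^N$. We omit $w,V$ when $w\equiv1$, $V\equiv0$. The field $V:A\to(-\infty,\infty]$ is lower semicontinuous. The weight $w:A\times A\to[0,\infty]$ is a \emph{CPD-weight}, which means that
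\begin{enumerate}[(a)]
\item $w$ is continuous at $(x,x)$ for $\Hd$-a.e.\ $x\in A$;
\item $w$ has a positive lower bound on some neighborhood of the diagonal;
\item $w$ is bounded on each closed set that misses the diagonal.
\end{enumerate}
A sequence $\{\omega_N\}$ is \emph{asymptotically optimal} if its energy exceeds the infimum by $o(N^{1+s/d})$.

We use the flat case of \cite[Theorem 1.1]{HSV} as an input. It states that there is a constant $0<\csd<\infty$ such that, for every ball or cube $D\subset\R^d$,
\begin{equation}\label{eq:flat}
\lim_{N\to\infty}\frac{\mathcal E^k_s(D,N)}{N^{1+s/d}}=\frac{\csd}{\Hd(D)^{s/d}}.
\end{equation}

\subsection{Asymptotics of \texorpdfstring{$k$}{k}-energies}

We use the conventions $1/0=\infty$ and $0\cdot\infty=0$.

\begin{theorem}\label{thm:main}
For a compact set $A\subset\R^p$ with $\Hd(A)<\infty$, the following are equivalent.
\begin{enumerate}[\rm(i)]
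\item $\Md(A)$ exists and equals $\Hd(A)$.
\item Let $s>0$, $k\ge1$, a CPD-weight $w$, and a lower semicontinuous $V$ be arbitrary. If $w(x,x)+V(x)$ is finite on a set of positive $\Hd$-measure, then
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac{\mathcal E^k_s(A,N;w,V)}{N^{1+s/d}}=\int_A\Big(\csd\,w(x,x)\rho(x)^{1+s/d}+V(x)\rho(x)\Big)\,d\Hd(x),
\end{equation}
where
\begin{equation}\label{eq:rho}
\rho(x)=\left(\frac{(L_1-V(x))_+}{\csd(1+s/d)\,w(x,x)}\right)^{d/s}
\end{equation}
and $L_1$ is determined by $\int_A\rho\,d\Hd=1$. Moreover, $\nu(\omega_N)\to\rho\,d\Hd$ weak-star for every asymptotically optimal sequence. If $w(x,x)+V(x)=\infty$ a.e., the limit in \eqref{eq:main} is $+\infty$.
\item For all $s>0$ and $k\ge1$,
\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\frac{\mathcal E^k_s(A,N)}{N^{1+s/d}}\ge\frac{\csd}{\Hd(A)^{s/d}}.
\end{equation}
\end{enumerate}
\end{theorem}

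Theorem 1.1 of \cite{HSV} is the implication (i)$\Rightarrow$(ii) for rectifiable $A$. The next statement shows that removing rectifiability enlarges the class of sets in every positive codimension.

\begin{proposition}\label{prop:example}
If $1\le d<p$, there is a purely unrectifiable compact set $A\subset\R^p$ with $\Md(A)=\Hd(A)=1$.
\end{proposition}

To describe what replaces rectifiability, put
\[
\Theta(x,r)=\frac{\Hd(A\cap B(x,r))}{v_dr^d}.
\]
We say that $A$ has \emph{unit density in measure} if $\Hd\{x\in A:|\Theta(x,r)-1|>\beta\}\to0$ as $r\downarrow0$, for each $\beta>0$. Rectifiable sets have this property, since for them $\Theta(x,r)\to1$ almost everywhere \cite[3.2.19]{Fed}.

\begin{theorem}\label{thm:geom}
Every compact $A\subset\R^p$ with $\Hd(A)<\infty$ satisfies $\Hd(A)\le\uM(A)$. If equality holds, then $A$ has unit density in measure, and $\Md(K)=\Hd(K)$ for every compact $K\subset A$.
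\end{theorem}

The inequality is classical for rectifiable sets \cite[3.2.37]{Fed}, and up to a constant factor for general sets \cite[Chapter 5]{Mat95}. We do not know of an earlier proof with constant one in general.

When the density is under control, a single pair $(s,k)$ detects the Minkowski condition.

\begin{theorem}\label{thm:single}
Suppose that $A$ has unit density in measure; for instance, let $A$ be $(\Hd,d)$-rectifiable. If condition {\rm(i)} fails, then \eqref{eq:liminf} fails for every $s>0$ and every $k\ge1$.
\end{theorem}

For general sets our proof of (iii)$\Rightarrow$(i) uses exponents $s\uparrow d$ and large $k$. We do not know whether a single pair would suffice there.

\subsection{The non-truncated hypersingular energy}

Let $k=\infty$ stand for the full interaction, in which $\nn_\infty(x;\omega_N)$ contains all the other entries. For $s>d$, relation \eqref{eq:flat} holds with a constant $C^\infty_{s,d}=C_{s,d}$ \cite{HS05}. Put $C^\infty_{d,d}=v_d$ and
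\[
\tau(N)=\begin{cases}N^2\log N,&k=\infty,\ s=d,\\ N^{1+s/d},&\text{otherwise.}\end{cases}
\]
In the first case we multiply the external field in \eqref{eq:energy} by $\tau(N)/N$ in place of $N^{s/d}$, and measure asymptotic optimality on the scale $\tau(N)$.

\begin{theorem}\label{thm:full}
If $A$ is compact and $\Md(A)=\Hd(A)<\infty$, then assertion {\rm(ii)} of Theorem~\ref{thm:main} also holds for $k=\infty$ and every $s\ge d$, with $\tau(N)$ in place of $N^{1+s/d}$.
\end{theorem}

For $s>d$ this removes rectifiability from the poppy-seed bagel theorem and from \cite[Theorem 1.4]{HSV}. For $s=d$, the results of \cite{HS05,BHS08,HSV17} require more than rectifiability, namely that $A$ lie in a $C^1$ manifold. Theorem~\ref{thm:full} covers in particular every Lipschitz image of a compact subset of $\R^d$, because such sets satisfy (i) \cite[3.2.39]{Fed}. We do not prove a converse for $k=\infty$.

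\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence}

For a probability measure $\lambda$ on $A$, let $\mathcal F(\lambda)$ be the right-hand side of \eqref{eq:main} if $\lambda=\rho\,d\Hd$ for some density $\rho$, and let $\mathcal F(\lambda)=+\infty$ otherwise.

\begin{theorem}\label{thm:gamma}
Let $\Md(A)=\Hd(A)<\infty$, and let either $k<\infty$, $s>0$, or $k=\infty$, $s\ge d$. Then $E^k_s(\,\cdot\,;w,V)/\tau(N)$ $\Gamma$-converges to $\mathcal F$. That is, whenever $\nu(\omega_N)\to\lambda$ weak-star along a sequence of $N$,
\[
\liminf\frac{E^k_s(\omega_N;w,V)}{\tau(N)}\ge\mathcal F(\lambda),
\]
and for each $\lambda$ there are $\omega_N\in A^N$, $N\ge1$, with $\nu(\omega_N)\to\lambda$ and $E^k_s(\omega_N;w,V)/\tau(N)\to\mathcal F(\lambda)$.
\end{theorem}

The rectifiable case with $k<\infty$ is treated in \cite[Theorem 1.6]{HSV}.

\subsection{Notational conventions}

We abbreviate $\mu=\Hd|_A$, $m=\Hd(A)$, $\sigma=s/d$. Balls $B(x,r)$ are closed, and $\Leb_p$ is Lebesgue measure. A \emph{disc} is a closed $d$-dimensional ball in an affine $d$-plane of $\R^p$. We identify $\R^d$ with a subspace of $\R^p$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The letter $C$ denotes positive constants that may change from line to line.

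The ambient dimension can be raised when convenient, as in \cite{Res}. Regard $A$ as a subset of $\R^{p+1}$. Its $r$-neighborhood there has volume $\int_{-r}^r\Leb_p(A_{\sqrt{r^2-z^2}})\,dz$, and $\int_{-r}^rv_n(r^2-z^2)^{n/2}dz=v_{n+1}r^{n+1}$. Hence
\begin{equation}\label{eq:lift}
\uM(A)\text{ does not increase when }\R^p\text{ is replaced by }\R^{p+1}.
\end{equation}
Hausdorff measure, densities, and energies are unaffected.

\section{A purely unrectifiable example}\label{sec:example}

We lift thin strips out of a cube, at all small scales. At any one scale few points are affected, but almost every point is affected infinitely often. The proof uses Theorem~\ref{thm:geom}, which is proved independently in the next section.

\begin{proof}[Proof of Proposition~\ref{prop:example}]
By \eqref{eq:lift} and Theorem~\ref{thm:geom}, we may take $p=d+1$. For $j\ge3$ put $\ell_j=1/j!$ and $h_j=\ell_j/\sqrt j$. Let $U_j$ be the union of the intervals $[i\ell_j,i\ell_j+\ell_{j+1})$, $0\le i<j!$. These are independent subsets of $[0,1)$, of measure $1/(j+1)$. Define $f=\sum_{j\ge3}h_j\mathbf 1_{U_j}$, and let $A$ be the closure of $\{(x,f(x_1)):x\in[0,1)^d\}$. Note that $\sum_{i>j}h_i\le\min\{2h_{j+1},h_j/3\}$.

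The partial sum of $f$ up to index $j$ is constant on each of $2/\ell_j$ intervals that partition $[0,1)$. Let $r_j=j^{-1/4}\ell_j$ and $r_{j+1}<r\le r_j$. Covering $A_r$ by one box for each interval gives
\[
\Leb_{d+1}(A_r)\le(1+4r/\ell_j)(1+2r)^{d-1}(2r+2h_{j+1})=2r\,(1+O(j^{-1/4})).
\]
Thus $\uM(A)\le1$. In particular $A$ can be covered by $O(r^{-d})$ balls of radius $r$, so $\Hd(A)<\infty$. Since $A$ projects onto $[0,1]^d$, we have $\Hd(A)\ge1$. Theorem~\ref{thm:geom} now gives $\Md(A)=\Hd(A)=1$.

The projection does not increase $\Hd$ and the total masses agree, so it maps $\mu$ to Lebesgue measure on $[0,1]^d$. As $f$ is continuous at irrational points, $\mu$ is the image of Lebesgue measure under $x\mapsto(x,f(x_1))$.

Suppose $x_1\in U_j$ and $|f(y_1)-f(x_1)|\le h_j/2$. Then $y_1\in U_j$: otherwise the first index $i\le j$ at which $\mathbf 1_{U_i}$ distinguishes the two points would give a difference of at least $2h_i/3$. The ball of radius $h_j/2$ about $z=(x,f(x_1))$ therefore has $\mu$-measure at most $\ell_{j+1}h_j^{d-1}$, so $\Theta(z,h_j/2)\le Cj^{-1/2}$. By the Borel--Cantelli lemma, almost every $x_1$ lies in infinitely many $U_j$. Hence $\liminf_{r\downarrow0}\Theta(z,r)=0$ for $\mu$-a.e.\ $z$. A rectifiable subset has density one at almost all of its points, so it must be null.
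\end{proof}

\section{Geometry of sets satisfying the Minkowski condition}\label{sec:geometry}

\subsection{Proof strategy and density theorems}

The argument of \cite{HSV} covers most of $A$ by nearly isometric images of subsets of $\R^d$. Such charts need not exist here. We replace them by discs, chosen anew for each $N$, whose radii are large multiples of $N^{-1/d}$. There are three steps.
\begin{enumerate}[(1)]
\item A Fourier inequality, sharp on planes, shows that the Minkowski condition forces unit density in measure.
\item A reflection argument, due to Marstrand \cite{Mar} and Mattila \cite{Mat75}, converts unit density into flatness.
\item A covering argument produces well-separated discs that lie close to $A$ and have nearly the same total measure.
\end{enumerate}

We need the upper density theorem for Hausdorff measure \cite[2.10.18]{Fed}, \cite[Theorem 2.3]{Fal}. Combined with Egorov's theorem, it says the following. For each $\epsilon>0$ there are a compact $K\subset A$ with $\mu(A\setminus K)<\epsilon$ and a $\delta>0$ such that
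\begin{equation}\label{eq:core}
\mu(S)\le(1+\epsilon)\,v_d\,(\diam S/2)^d\qquad\text{for all Borel $S$ with }S\cap K\ne\emptyset,\ \diam S\le\delta.
\end{equation}
We call $K$ an \emph{$\epsilon$-core}. On $K$ we have $\Theta(x,r)\le1+\epsilon$ for $r\le\delta/2$, and $\Theta(x,r)\le C$ for all $r$. Consequently $\mu(K\cap B(y,r))\le Cr^d$ for all $y\in\R^p$ and $r>0$.

For $0<\beta<1$ let
\[
Z_\beta(r)=\{x\in A:\Theta(x,r)\le1-\beta\},\qquad u_\beta=\Big(\frac{1-\beta}{1-\beta/2}\Big)^{1/d}<1.
\]
By \eqref{eq:core}, $A$ has unit density in measure if and only if $\mu(Z_\beta(r))\to0$ for every $\beta$. Since $\mu(B(x,r))$ is monotone in $r$,
\begin{equation}\label{eq:deficit}
\Theta(x,ur)\le1-\beta/2\qquad\text{for }x\in Z_\beta(r),\ u_\beta\le u\le1.
\end{equation}
Monotonicity also reduces a bounded range of radii to finitely many radii. So unit density in measure implies, for fixed $R>1$ and $\beta>0$, that
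\begin{equation}\label{eq:range}
\mu\Big\{x:\sup_{t\le r\le Rt}|\Theta(x,r)-1|>\beta\Big\}\to0,\qquad t\downarrow0.
\end{equation}
Finally, by the Lebesgue density theorem for $\mu$ \cite[Corollary 2.14]{Mat95}, unit density in measure passes to compact subsets of $A$.

\subsection{Main geometric lemma}

\begin{lemma}\label{lem:kernel}
Let $p>2d$ and $n=p-d$. There is an integrable radial function $\Phi\ge0$ on $\R^p$ with the following properties. It is continuous away from $0$, strictly decreasing in $\|x\|$ on $(0,2]$, and zero for $\|x\|\ge2$, and $\int_{\R^d}\Phi\,d\Leb_d=1$. If $\lambda$ is a finite measure on a compact set $S\subset\R^p$ with $\lambda(B(y,u))\le Cu^d$ for all $y,u$, then
\begin{equation}\label{eq:kernel}
\lambda(S)^2\le\frac{\Leb_p(S_r)}{v_nr^n}\iint r^{-d}\,\Phi\Big(\frac{x-y}r\Big)\,d\lambda(x)\,d\lambda(y),\qquad r>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_\alpha(u)=\Gamma(\alpha+1)(2/u)^\alpha J_\alpha(u)$, where $J_\alpha$ is the Bessel function, so that $\Omega_\alpha(0)=1$. The continuous function
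\[
\varphi(x)=\frac{\Gamma(n+1)}{\pi^{p/2}\,\Gamma(p/2-d+1)}\,(1-\|x\|^2)_+^{p/2-d}
\]
has $\widehat\varphi(\xi)=\Omega_n(\|\xi\|)$ \cite[Chapter IV, Theorem 4.15]{SW}. A beta integral gives
\[
\int_{\R^d}\varphi\,d\Leb_d=\frac{\Gamma(n+1)}{\pi^{n/2}\,\Gamma(n/2+1)}.
\]
Neumann's formula $J_{n/2}(u)^2=\frac2\pi\int_0^{\pi/2}J_n(2u\cos\theta)\,d\theta$ \cite[\S5.43]{Wat} can be written as
\[
\Omega_{n/2}(u)^2=c_n\int_0^{\pi/2}\Omega_n(2u\cos\theta)\cos^n\theta\,d\theta,\qquad c_n=\frac{2^{n+1}\Gamma(n/2+1)^2}{\pi\,\Gamma(n+1)}.
\]
With $\varphi_t=t^{-p}\varphi(\cdot/t)$, define
\[
\Psi=c_n\int_0^{\pi/2}\varphi_{2\cos\theta}\,\cos^n\theta\,d\theta.
\]
Then $\widehat\Psi(\xi)=\Omega_{n/2}(\|\xi\|)^2$. Since $\int_{\R^d}\varphi_t=t^{-n}\int_{\R^d}\varphi$,
\[
\int_{\R^d}\Psi\,d\Leb_d=c_n\,\frac\pi2\,2^{-n}\frac{\Gamma(n+1)}{\pi^{n/2}\,\Gamma(n/2+1)}=\frac1{v_n}.
\]
Put $\Phi=v_n\Psi$. Its continuity, monotonicity, and support follow from those of $\varphi$.

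By scaling, it suffices to prove \eqref{eq:kernel} for $r=1$. The functions $\varphi_t*\lambda$ are continuous and bounded by $Ct^{-n}$. Hence $\Psi*\lambda$ is bounded and continuous, by dominated convergence. Convolving it with Gaussians whose variance tends to zero, we get
\[
(2\pi)^{-p}\int\Omega_{n/2}(\|\xi\|)^2\,|\widehat\lambda(\xi)|^2\,d\xi=\int\Psi*\lambda\,d\lambda<\infty.
\]
So $\Omega_{n/2}(\|\xi\|)\widehat\lambda(\xi)$ is the Fourier transform of some $f\in L^2(\R^p)$ with $\|f\|_2^2=\int\Psi*\lambda\,d\lambda$.

By Poisson's integral, $\Omega_{n/2}(z)$ is an even entire function bounded by $e^{|\operatorname{Im}z|}$. Therefore $\Omega_{n/2}(\sqrt{\zeta\cdot\zeta})$ is entire on $\mathbb C^p$ and bounded by $e^{\|\operatorname{Im}\zeta\|}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor}, it is the Fourier transform of a distribution $T$ supported in $B(0,1)$. Thus $f=T*\lambda$ vanishes outside $S_1$, and $\int f=\widehat f(0)=\lambda(S)$. The Cauchy--Schwarz inequality gives $\lambda(S)^2\le\Leb_p(S_1)\|f\|_2^2$, which is \eqref{eq:kernel}.
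\end{proof}

\begin{proposition}\label{prop:density}
We have $m\le\uM(A)$, and equality implies that $A$ has unit density in measure.
\end{proposition}

\begin{proof}
We may assume $m>0$ and $M:=\uM(A)<\infty$. Embed $A$ in a space of dimension greater than $2d$. By \eqref{eq:lift}, its upper content there is at most $M$.

Regard $\Phi$ as a function of the radius, and put $dq(u)=-v_du^d\,d\Phi(u)$. Since $\int_{\R^d}\Phi=1$, this is a probability measure on $(0,2)$, and it charges every subinterval. The layer-cake formula gives
\[
\int r^{-d}\,\Phi\Big(\frac{x-y}r\Big)\,d\mu(y)=\int_0^2\Theta(x,ru)\,dq(u).
\]
Let $K$ be an $\epsilon$-core, $\epsilon<m$, and apply \eqref{eq:kernel} to $\mu|_K$. Using \eqref{eq:core} and \eqref{eq:deficit}, we obtain as $r\downarrow0$
\begin{align*}
(m-\epsilon)^2&\le(M+o(1))\int_K\int_0^2\Theta(x,ru)\,dq(u)\,d\mu(x)\\
&\le(M+o(1))\Big((1+\epsilon)m-\frac\beta2\,q([u_\beta,1])\,\mu(K\cap Z_\beta(r))\Big).
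\end{align*}
Dropping the last term and letting $\epsilon\downarrow0$ gives $m\le M$. If $M=m$, the same inequality yields $\limsup_{r\downarrow0}\mu(Z_\beta(r))\le C(\beta,m)\,\epsilon$ for all small $\epsilon$.
\end{proof}

\subsection{Approximation by discs}

The following lemma is the reflection argument of \cite{Mar,Mat75}, in the form needed for blow-up limits.

\begin{lemma}\label{lem:rigid}
Let $\lambda$ be a Radon measure on $\R^p$ whose support $S$ contains $0$. Suppose that $\lambda(B(y,u))=v_du^d$ for all $y\in S$, $u>0$, and that $\lambda(U)\le v_d(\diam U/2)^d$ for all bounded Borel sets $U$. Then $S$ contains a $d$-dimensional linear subspace.
\end{lemma}

\begin{proof}
We claim that $2a-b\in S$ whenever $a,b\in S$. Suppose not. Then $r=\|a-b\|>0$, and $B(2a-b,\delta)$ misses $S$ for some $0<\delta<r$. For $z\in S\cap B(a,r)$, the parallelogram law gives
\[
\|z-b\|^2+\|z-(2a-b)\|^2=2\|z-a\|^2+2r^2\le4r^2,
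\]
so $\|z-b\|\le\sqrt{4r^2-\delta^2}$. For small $\eta>0$, the disjoint union
\[
U=\big(S\cap B(a,r-2\eta)\big)\cup B(b,\eta)
\]
therefore has diameter at most $2(r-2\eta)$. Its measure is $v_d(r-2\eta)^d+v_d\eta^d$, a contradiction.

Taking $a=0$ shows that $S=-S$. Hence $b\pm2a\in S$ for $a,b\in S$, and the closed subgroup $\Lambda$ generated by $2S$ satisfies $\Lambda\subset S\subset\frac12\Lambda$. A closed subgroup of $\R^p$ coincides near $0$ with a linear subspace $P$ contained in it. So $P\subset S$, and $S$ coincides with $P$ near $0$. If $\dim P<d$, covering by $O(\eta^{-\dim P})$ balls of radius $\eta$ would show that $\lambda$ vanishes near $0$. Thus $\dim P\ge d$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $A$ have unit density in measure, and fix $\eta>0$. Let $Y(t)$ be the set of $x\in A$ through which there is no affine $d$-plane $P$ with $P\cap B(x,t)\subset A_{\eta t}$. Then $\mu(Y(t))\to0$ as $t\downarrow0$.
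\end{lemma}

\begin{proof}
The sets $Y(t)$ are relatively open in $A$. Suppose that $\mu(Y(t_j))\ge c>0$ with $t_j\to0$. By \eqref{eq:core} and \eqref{eq:range}, after passing to a subsequence we find Borel sets $G_j\subset A$ with $\mu(A\setminus G_j)\le j^{-2}$ such that
\begin{align*}
\mu(U)&\le(1+1/j)\,v_d(\diam U/2)^d&&\text{if }U\cap G_j\ne\emptyset,\ \diam U\le jt_j,\\
\Theta(x,u)&\ge1-1/j&&\text{if }x\in G_j,\ t_j/j\le u\le jt_j.
\end{align*}
The weak-type inequality for the centered maximal function of $\mu$ \cite[Theorem 2.19]{Mat95} shows that, outside a set of $\mu$-measure $C/j$,
\begin{equation}\label{eq:maximal}
\mu(B(x,u)\setminus G_j)\le j^{-1}\mu(B(x,u))\qquad\text{for all }u>0.
\end{equation}
For large $j$, choose $x_j\in Y(t_j)\cap G_j$ satisfying \eqref{eq:maximal}. Put $\mu_j(U)=t_j^{-d}\mu(x_j+t_jU)$ and $G_j'=(G_j-x_j)/t_j$.

Since $\mu_j(B(0,u))\to v_du^d$ for every $u$, a subsequence of $\mu_j$ converges vaguely to a measure $\lambda$ with $0\in\supp\lambda$. By \eqref{eq:maximal}, the part of $\mu_j$ outside $G_j'$ tends vaguely to zero. So every $y\in\supp\lambda$ is a limit of points $y_j\in G_j'$. For $u'<u$ we get
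\[
\lambda(B(y,u))\ge\limsup_j\mu_j(B(y_j,u'))\ge v_d(u')^d.
\]
If a bounded open set $U$ contains $y$, then it contains $y_j$ for large $j$, and
\[
\lambda(U)\le\liminf_j\mu_j(U)\le v_d(\diam U/2)^d.
\]
Passing to open neighborhoods extends this bound to all bounded Borel sets. Thus $\lambda$ satisfies the hypotheses of Lemma~\ref{lem:rigid}, and its support contains a $d$-dimensional subspace $P$. By compactness, for large $j$ all of $P\cap B(0,1)$ lies within $\eta$ of $\supp\mu_j\subset(A-x_j)/t_j$. This contradicts $x_j\in Y(t_j)$.
\end{proof}

\begin{lemma}\label{lem:discs}
Let $A$ have unit density in measure, and let $0<\epsilon<m/2$. There is $R\ge1$ with the following property. For every $\eta>0$ and all $t<t_0(\epsilon,\eta)$, there are finitely many discs $D_i$, with centers $x_i$, radii $r_i$, and union $F$, such that
\begin{enumerate}[\rm(a)]
\item $t\le r_i\le Rt$, and $\dist(D_i,D_j)\ge t$ for $i\ne j$;
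\item $F\subset A_{\eta t}$;
\item $|\Hd(F)-m|\le\epsilon$;
\item $\#\{j:\|x_j-x_i\|\le u\}\le R\,(u/t)^d$ for all $i$ and $u\ge t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\gamma\in(0,1/2)$, a large integer $J$, and a $\gamma$-core $K$. Put $t_j=\gamma^{j-J-1}t$ for $1\le j\le J$. Let $G_1$ be the set of $x\in K$ such that $|\Theta(x,u)-1|\le\gamma$ for $t\le u\le3t_1$, and such that some $d$-plane $P_x\ni x$ satisfies $P_x\cap B(x,t_1)\subset A_{\eta t}$. By \eqref{eq:range} and Lemma~\ref{lem:flat}, $\mu(G_1)\ge m-2\gamma$ for small $t$.

Inductively, let $X_j$ be a maximal subset of $G_j$ with mutual distances greater than $3t_j$, and put
\[
G_{j+1}=G_j\setminus\bigcup_{x\in X_j}B(x,(1+2\gamma)t_j).
\]
The balls $B(x,t_j)$, for $x\in X_j$ and $1\le j\le J$, are at least $t$ apart. This is clear within one generation. For generations $i<j$, the gap exceeds $2\gamma t_i-t_j\ge\gamma t_i\ge t$. Our discs are $P_x\cap B(x,t_j)$. They satisfy (b), and (a) once $R\ge\gamma^{-J}$.

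Let $b_j=v_dt_j^d\,\#X_j$ and $a=\sum b_j=\Hd(F)$. Disjointness of the balls gives $(1-\gamma)a\le m$. Maximality gives $\mu(G_{J+1})\le\mu(G_j)\le(1+\gamma)3^db_j$ for every $j$. Averaging over $j$, we get $\mu(G_{J+1})\le(1+\gamma)3^da/J$. Consequently
\[
m-2\gamma\le\mu(G_1)\le(1+\gamma)\big((1+2\gamma)^d+3^d/J\big)\,a.
\]
This proves (c) for suitable $\gamma$ and $J$, depending only on $\epsilon$, $m$, $d$.

For (d), the balls $B(x_j,t)$ in question are disjoint, each has measure at least $v_dt^d/2$, and they lie in $B(x_i,2u)$. The last ball has measure at most $Cu^d$, where $C$ depends only on $K$.
\end{proof}

Comparing the neighborhood of a disc with cylinders, we see that the set $F$ of Lemma~\ref{lem:discs} satisfies
\begin{equation}\label{eq:tube}
\Hd(F)\le\frac{\Leb_p(F_h)}{v_{p-d}h^{p-d}}\le(1+h/t)^d\,\Hd(F),\qquad 0<h<t/2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
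By Proposition~\ref{prop:density}, only the last assertion remains. Let $\uM(A)=m$. Every compact $K\subset A$ has unit density in measure. If $\mu(K)>0$, apply Lemma~\ref{lem:discs} to $K$ with $t=4h$. Then $K_h\supset F_{(1-4\eta)h}$, and \eqref{eq:tube} gives $\lM(K)\ge(1-4\eta)^{p-d}(\mu(K)-\epsilon)$. Hence $\lM(K)\ge\mu(K)$ for all compact $K\subset A$.

If $K'\subset A\setminus K$ is compact, small neighborhoods of $K$ and $K'$ are disjoint. Therefore
\[
\uM(K)\le\uM(A)-\lM(K')\le m-\mu(K').
\]
Letting $\mu(K')\uparrow m-\mu(K)$ finishes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The unweighted asymptotics}

In this subsection either $k<\infty$ and $s>0$, or $k=\infty$ and $s>d$. For an entry $x$ of $\omega$, let $n_\omega(x,r)$ count the other entries in $B(x,r)$. The energy of $x$ is
\begin{equation}\label{eq:layer}
e(x;\omega):=\sum_{y\in\nn_k(x;\omega)}\|x-y\|^{-s}=\int_0^\infty sr^{-s-1}\min\{n_\omega(x,r),k\}\,dr.
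\end{equation}
This formula has three immediate consequences.
\begin{enumerate}[(E1)]
\item Deleting other entries does not increase $e(x;\omega)$. Hence $E^k_s(\omega)\ge\sum_iE^k_s(\omega^i)$ for disjoint subconfigurations $\omega^i$.
\item Adding entries increases $e(x;\omega)$ by at most the sum of the $k$ largest new terms $\|x-y\|^{-s}$.
\item If the entries are moved so that each distance is multiplied by at least $\theta>0$, the energy is multiplied by at most $\theta^{-s}$.
\end{enumerate}
By scaling, \eqref{eq:flat} holds for all discs, with a relative error that depends only on the number of points.

\begin{lemma}\label{lem:upper}
Let $A$ have unit density in measure, $m>0$, and $0<\epsilon<1$. For all large $N$ there are $\omega_N\in A^N$ and a compact $F\subset\R^p$ such that
\[
E^k_s(\omega_N)\le(\csd m^{-\sigma}+\epsilon)N^{1+\sigma},\qquad\omega_N\subset F_{\epsilon N^{-1/d}},
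\]
and $\Leb_p(F_h)\le(m+\epsilon)v_{p-d}h^{p-d}$ for $0<h\le N^{-1/d}/\epsilon$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:discs} with a parameter $\epsilon'<1$ and with $t=TN^{-1/d}$. We choose first $\epsilon'$ small, which fixes $R$, then $T$ large, then $\eta$ small, and finally $N$ large. The bound on $\Leb_p(F_h)$ follows from \eqref{eq:tube}.

Let $a_i=\Hd(D_i)$, $a=\sum a_i$, and $n_i=\lceil Na_i/a\rceil$. We have $v_dT^d\le Na_i\le v_d(RT)^d$. So for large $T$, $n_i\le(1+\epsilon')Na_i/a$, and by \eqref{eq:flat} there are $n_i$-point configurations $\omega^i\subset D_i$ with
\[
E^k_s(\omega^i)\le(1+\epsilon')^{2+\sigma}\csd\,(N/a)^{1+\sigma}a_i.
\]
The right-hand side is $O(N^\sigma)$, with a constant independent of $\eta$. Together with (a), this shows that the union $\omega$ of the $\omega^i$ has all distances at least $cN^{-1/d}$, with $c>0$ independent of $\eta$ and $N$.

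Fix $x\in\omega^i$. If $k<\infty$, then by (E2) the other discs add at most $kt^{-s}=kT^{-s}N^\sigma$ to its energy. Let $k=\infty$. For $y\in D_j$, $j\ne i$, we have $\|x_i-x_j\|\le(1+2R)\|x-y\|$. By (d),
\[
\sum_{j\ne i}\|x_i-x_j\|^{-s}\le\int_t^\infty su^{-s-1}R\,(u/t)^d\,du=\frac{sR}{s-d}\,t^{-s}.
\]
Since $n_j\le CT^d$, the other discs add at most $CT^{d-s}N^\sigma$, where $C$ is independent of $T$, $\eta$, $N$. The configuration $\omega$ has between $N$ and $2N$ entries. So in both cases, for large $T$,
\[
E^k_s(\omega)\le\big((1+\epsilon')^{2+\sigma}\csd\,a^{-\sigma}+\epsilon'\big)N^{1+\sigma}.
\]
By (b), each entry can be moved into $A$ by a distance at most $\eta TN^{-1/d}$. This multiplies distances by at least $1-2\eta T/c$. Apply (E3), and discard surplus entries using (E1).
\end{proof}

The projection step in the next proof is adapted from the regularity lemma of \cite{BHS08} and the stability lemma of \cite{HSV}.

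\begin{lemma}\label{lem:lower}
If $\Md(A)=m$, then $\liminf_N\mathcal E^k_s(A,N)/N^{1+\sigma}\ge\csd m^{-\sigma}$.
\end{lemma}

\begin{proof}
Suppose that $E^k_s(\omega_N)\le C_1N^{1+\sigma}$ along a sequence of $N$. Fix a small $\alpha\in(0,1/8)$ and put $h=\alpha^2N^{-1/d}$. Delete every entry that has another entry within $h/\alpha$. Each of these has energy at least $\alpha^{-s}N^\sigma$, so at most $C_1\alpha^sN$ entries are deleted. The balls $B(x,h)$ about the remaining entries are disjoint and lie in $A_h$. If $m=0$, then $\Leb_p(A_h)=o(h^{p-d})$ and only $o(N)$ entries remain. This is impossible for small $\alpha$, so the lemma holds in that case.

Let $m>0$. By Theorem~\ref{thm:geom}, we can apply Lemma~\ref{lem:discs} with
\[
\epsilon=\alpha^{2d+1},\qquad t=N^{-1/d}/\epsilon,\qquad\eta=\epsilon^2\alpha^2.
\]
Then $\eta t=\epsilon h$, so $F_{(1-\epsilon)h}\subset A_h$. By \eqref{eq:tube} and $\Md(A)=m$, for large $N$,
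\[
\Leb_p(A_h\setminus F_h)\le\Leb_p(A_h)-\Leb_p(F_{(1-\epsilon)h})\le C\epsilon h^{p-d},
\]
where $C=C(p,d,m)$. Hence at most $C\epsilon h^{-d}=C\alpha N$ of the remaining entries are farther than $2h$ from $F$. Delete these too, and move each of the others to a nearest point of $F$. Distances are multiplied by at least $1-4\alpha$. If $n_i$ entries land on $D_i$, then (E1) and (E3) give
\[
E^k_s(\omega_N)\ge(1-4\alpha)^s\sum_i\mathcal E^k_s(D_i,n_i),\qquad\sum_in_i\ge(1-C_1\alpha^s-C\alpha)N.
\]
Given $\theta<1$, \eqref{eq:flat} provides $n_0=n_0(\theta,s,k,d)$ such that
\[
\mathcal E^k_s(D_i,n)\ge\theta\,\csd\,\Hd(D_i)^{-\sigma}(n-n_0)_+^{1+\sigma}\qquad\text{for all }n.
\]
There are at most $Ct^{-d}\le C\alpha N$ discs. By H\"older's inequality and (c),
\[
\frac{E^k_s(\omega_N)}{N^{1+\sigma}}\ge(1-4\alpha)^s\,\theta\,\csd\,(m+\epsilon)^{-\sigma}\big(1-C_1\alpha^s-C(1+n_0)\alpha\big)_+^{1+\sigma}.
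\]
Let $N\to\infty$, then $\alpha\downarrow0$, then $\theta\uparrow1$.
\end{proof}

If $\Md(A)=\Hd(A)$, then by Theorem~\ref{thm:geom} both lemmas apply to every compact subset of $A$. We have proved that in this case
\begin{equation}\label{eq:U}
\lim_{N\to\infty}\frac{\mathcal E^k_s(K,N)}{\tau(N)}=\frac{\csd}{\mu(K)^\sigma}\qquad\text{for every nonempty compact }K\subset A.
\end{equation}

\subsection{Weights and external fields}

The passage to general $w$ and $V$ uses no geometry beyond \eqref{eq:U}.

\begin{proposition}\label{prop:weights}
Let $k<\infty$, $s>0$, or $k=\infty$, $s\ge d$. If \eqref{eq:U} holds, then so do the conclusions of Theorem~\ref{thm:gamma} and of Theorem~\ref{thm:main}{\rm(ii)} for this pair $(s,k)$, with normalization $\tau(N)$.
\end{proposition}

\begin{proof}
Adding a constant, we may assume $V\ge0$. In all cases $N\min\{k,N\}=o(\tau(N))$. Hence, by property (c) of $w$, the terms with $\|x-y\|\ge\delta$ contribute $o(\tau(N))$ to the energy for each fixed $\delta>0$, with or without the weight. Call $x$ a continuity point if $w$ is continuous at $(x,x)$.

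\emph{Lower bound.} Let $\nu(\omega_N)\to\lambda$. Take finitely many disjoint compact sets $K_i\subset A$ with $\lambda(K_i)>0$, and numbers $w_i>0$ such that $w\ge w_i$ near $\{(x,x):x\in K_i\}$. For small $\delta$, the sets $K_i'=A\cap(K_i)_\delta$ are disjoint, and $w(x,y)\ge w_i$ whenever $x\in K_i'$ and $\|x-y\|\le\delta$. By (E1),
\[
E^k_s(\omega_N;w,0)\ge\sum_iw_iE^k_s(\omega_N\cap K_i')-o(\tau(N)).
\]
Also $\liminf\#(\omega_N\cap K_i')/N\ge\lambda(K_i)$. Apply \eqref{eq:U} to $K_i'$ and let $\delta\downarrow0$. This gives
\begin{equation}\label{eq:local}
\liminf\frac{E^k_s(\omega_N;w,0)}{\tau(N)}\ge\csd\sum_iw_i\,\frac{\lambda(K_i)^{1+\sigma}}{\mu(K_i)^\sigma}.
\end{equation}
If $\lambda$ is not absolutely continuous with respect to $\mu$, some compact $K_1$ has $\lambda(K_1)>0=\mu(K_1)$. By property (b), the lower limit is then infinite.

If $\lambda=\rho\,d\mu$, take sets $K_i$ of continuity points on which $w(x,x)>w_i$ and $\rho\ge\rho_i>0$. The sum in \eqref{eq:local} is at least $\sum w_i\rho_i^{1+\sigma}\mu(K_i)$. By inner regularity, the supremum of such sums is $\int w(x,x)\rho^{1+\sigma}d\mu$. Finally, $\liminf\int V\,d\nu(\omega_N)\ge\int V\,d\lambda$ by lower semicontinuity.

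\emph{Recovery sequence.} If $\mathcal F(\lambda)=\infty$, any sequence with $\nu(\omega_N)\to\lambda$ will do. Otherwise $\lambda=\rho\,d\mu$, and $w(x,x)+V(x)$ is finite $\lambda$-a.e. Given $\epsilon>0$, choose finitely many disjoint compact sets $K_i$ of continuity points, each of diameter less than $\epsilon$, and constants $w_i,V_i$, such that
\[
w(x,x)<w_i\le(1+\epsilon)w(x,x),\qquad V(x)\le V_i\le V(x)+\epsilon,\qquad x\in K_i,
\]
with $\lambda(K_i)>0$ and $b:=\sum\lambda(K_i)\ge1-\epsilon$. Let $\omega_N$ be a union of near-minimizers $\omega^i$ of the unweighted energy on $K_i$, with $\#\omega^i/N\to\lambda(K_i)/b$.

For small $\delta$, a term with $x\in K_i$ and $\|x-y\|<\delta$ has $y\in K_i$ and $w(x,y)\le w_i$. Such terms sum to at most $w_iE^k_s(\omega^i)$. By \eqref{eq:U} and Jensen's inequality,
\[
\limsup\frac{E^k_s(\omega_N;w,V)}{\tau(N)}\le\sum_i\Big(\csd w_i\frac{\lambda(K_i)^{1+\sigma}}{b^{1+\sigma}\mu(K_i)^\sigma}+\frac{V_i\lambda(K_i)}b\Big)\le\frac{(1+\epsilon)(\mathcal F(\lambda)+\epsilon)}{(1-\epsilon)^{1+\sigma}}.
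\]
Every cluster point of $\nu(\omega_N)$ gives mass $\lambda(K_i)/b$ to $K_i$, so these cluster points tend to $\lambda$ as $\epsilon\downarrow0$. A diagonal argument gives the required sequence.

\emph{Minimization.} The probability measures on $A$ form a weak-star compact set. Hence the two bounds imply that $\mathcal E^k_s(A,N;w,V)/\tau(N)\to\min\mathcal F$. If this minimum is finite, all cluster points of an asymptotically optimal sequence minimize $\mathcal F$. If $w(x,x)+V(x)=\infty$ a.e., then $\mathcal F\equiv\infty$.

Otherwise, the function $\rho$ in \eqref{eq:rho} is bounded for each $L_1$. Its integral depends continuously on $L_1$, increases from $0$ to $\infty$, and is strictly increasing once positive. So exactly one $L_1$ makes the integral equal to $1$. For each $x$, the value $\rho(x)$ is the unique minimizer over $u\ge0$ of
\[
\csd\,w(x,x)\,u^{1+\sigma}+(V(x)-L_1)\,u.
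\]
Integrating over $A$ shows that $\rho\,d\mu$ is the unique minimizer of $\mathcal F$.
\end{proof}

This proves (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}. The implication (ii)$\Rightarrow$(iii) is the case $w\equiv1$, $V\equiv0$.

\subsection{Necessity of the Minkowski condition}

In this subsection $k$ is finite. To prove Theorem~\ref{thm:single} we place extra points in the part of $A$ responsible for the excess content. This idea was used for best packing in \cite[Theorem 2.2]{BHS07}. We also need \cite[Lemma 3.1]{HSV}: in a configuration of distinct points of $\R^p$, each entry belongs to at most $n(k,p)$ of the sets $\nn_k(x;\omega)$, where $n(k,p)$ depends only on $k$ and $p$.

\begin{proof}[Proof of Theorem~\ref{thm:single}]
By Theorem~\ref{thm:geom}, failure of (i) means $\uM(A)>m$. Suppose first that $m=0$. Along a sequence $h\downarrow0$, a maximal $h$-separated subset of $A$ has at least $ch^{-d}$ points, for some $c>0$. Any $N=\lfloor ch^{-d}\rfloor$ of them have energy at most $kNh^{-s}=O(N^{1+\sigma})$. So the left-hand side of \eqref{eq:liminf} is finite, and the right-hand side is not.

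Let $m>0$. Choose $\kappa,\beta\in(0,1)$ and a sequence $h\downarrow0$ along which
\[
\Leb_p(A_h)\ge\big((1+\beta)^{p-d}(m+\kappa)+\kappa\big)\,v_{p-d}h^{p-d}.
\]
Put $c_0=\kappa v_{p-d}/(2^pv_p)$, fix $\theta\in(0,1)$, and let $N=\lfloor c_0h^{-d}/\theta\rfloor$. Take $\omega_N$ and $F$ from Lemma~\ref{lem:upper}, with a fixed $\epsilon<\kappa$ so small that $\epsilon N^{-1/d}\le\beta h/2$ and $2h\le N^{-1/d}/\epsilon$.

Let $Y$ be a maximal $h$-separated subset of $A\setminus F_{\beta h}$. Then
\[
A_h\subset F_{(1+\beta)h}\cup\bigcup_{y\in Y}B(y,2h).
\]
Comparing volumes gives $\#Y\ge c_0h^{-d}\ge\theta N$. Append $\lfloor\theta N\rfloor$ points of $Y$ to $\omega_N$. Each new point is at least $\beta h/2$ away from all other points, and it occurs in at most $k+n(k,p)$ terms of the energy. The terms between old points were already present in $E^k_s(\omega_N)$. So the energy increases by at most
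\[
(k+n(k,p))\,\theta N\,(\beta h/2)^{-s}\le c_1\theta^{1+\sigma}N^{1+\sigma},
\]
where $c_1$ is independent of $\theta$ and $\epsilon$. Letting $h\downarrow0$ and then $\epsilon\downarrow0$, we obtain
\[
\liminf_{N\to\infty}\frac{\mathcal E^k_s(A,N)}{N^{1+\sigma}}\le\frac{\csd m^{-\sigma}+c_1\theta^{1+\sigma}}{(1+\theta)^{1+\sigma}}.
\]
For small $\theta$ this is less than $\csd m^{-\sigma}$.
\end{proof}

It remains to deduce unit density in measure from (iii). The constants $\csd$ are not known explicitly in general. However, we can estimate them closely when $s$ is slightly below $d$ and $k$ is large. Put
\[
c^k_s=\frac{\csd}{v_d^{\sigma}\,k^{1-\sigma}}.
\]
In this normalization a uniform continuous distribution has energy $d/(d-s)$. The next lemma shows that configurations cannot do much better.

\begin{lemma}\label{lem:constant}
If $\delta=d-s>0$ is sufficiently small, then
\[
\liminf_{k\to\infty}c^k_s\ge\frac d\delta-C(d)\,\delta\log^2\delta.
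\]
\end{lemma}

\begin{proof}
Here $C$ depends only on $d$. We write $o_k(1)$ for quantities that tend to $0$ as $k\to\infty$, for fixed $\delta$ and uniformly in $N$. We assume $\delta\le1/2$, so $s\ge1/2$. We need only consider those $k$ for which $c^k_s<d/\delta$.

\emph{Step 1: removing crowded points.} Let $Q\subset\R^d$ be a cube of volume $v_dN/k$. By \eqref{eq:flat}, there are $N$-point configurations $\omega\subset Q$ with $E^k_s(\omega)/(Nk)\to c^k_s$. Fix a large $N$ and put $r_0=\delta^6$. An entry with $n_\omega(x,2r_0)\ge k$ has energy at least $k(2r_0)^{-s}$. So there are at most $(2r_0)^sNd/\delta\le C\delta^2N$ such entries. Delete them, and call the result $\omega'$, with $N'$ entries. By (E1),
\begin{equation}\label{eq:prime}
\frac{E^k_s(\omega)}{Nk}\ge(1-C\delta^2)\,\frac{E^k_s(\omega')}{N'k}.
\end{equation}
Any two entries of $\omega'$ within $2r_0$ are among each other's $k$ nearest neighbors.

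Place $Q$ in a flat torus whose side exceeds that of $Q$ by $4$. This creates no new pairs at distance at most $2$. Write $\langle\cdot\rangle$ for the average over the torus. For $r\le1$ put
\[
u_r(z)=\frac{\#(\omega'\cap B(z,r))}{kr^d},\qquad\varrho=\langle u_r\rangle,\qquad W(r)=\langle(u_r-\varrho)^2\rangle.
\]
The number $\varrho$ does not depend on $r$, and $1-C\delta^2\le\varrho\le1$ for large $N$.

\emph{Step 2: splitting the kernel.} By homogeneity, as in \cite{FL},
\[
\|x\|^{-s}=\kappa\int_0^\infty\Leb_d\big(B(0,r)\cap B(x,r)\big)\,r^{-s-d-1}\,dr,
\]
with $1/C\le\kappa\le C$. Let $g(x)$ be the contribution of $r\le r_0$, and $g^*(x)$ the rest. Then $g$ is supported in $B(0,2r_0)$. The function $g^*$ is radial and nonincreasing, with $g^*(x)\le\min\{\|x\|^{-s},Cr_0^{-s}\}$. The averages $I$, $I^*$ of $g$, $g^*$ over $B(0,1)$ satisfy
\[
I=\kappa v_d\,r_0^\delta/\delta,\qquad I^*\le C\log(1/\delta),\qquad I+I^*=d/\delta.
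\]
Write $E^k_s(\omega')/(N'k)=\Sigma+\Sigma^*$ according to this splitting.

\emph{Step 3: the short-range part.} By Step 1, $\Sigma$ involves all ordered pairs of distinct entries in the range of $g$. A ball $B(z,r)$ contains $kr^du_r(kr^du_r-1)\ge0$ such pairs. Keeping only the radii $r\ge r_1:=k^{-1/(2d)}$, we get
\[
\Sigma\ge\frac{\kappa v_d}\varrho\int_{r_1}^{r_0}r^{\delta-1}\Big(\varrho^2+W(r)-\frac\varrho{kr^d}\Big)dr\ge\varrho I+\kappa v_d\int_{r_1}^{r_0}r^{\delta-1}W(r)\,dr-o_k(1).
\]
Let $r_2=r_0^{d+1}$. For small $\delta$ and large $k$ we have $\int_{r_1}^{r_2}r^{\delta-1}dr\ge1/(2\delta)$. So there is $b\in[r_1,r_2]$ such that, with $W=W(b)$,
\begin{equation}\label{eq:sigma}
\Sigma\ge\varrho I+\frac W{C\delta}-o_k(1).
\end{equation}

\emph{Step 4: the long-range part.} As in \eqref{eq:layer},
\[
\Sigma^*=\int_0^\infty\psi(r)\,(-dg^*(r)),\qquad\psi(r)=\frac1{N'}\sum_{x\in\omega'}\min\Big\{\frac{n_{\omega'}(x,r)}k,1\Big\}.
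\]
Fix $2b<r\le1$, and let $\bar u(z)$ be the average of $u_b$ over $B(z,r-2b)$. For $x\in\omega'$ and $z\in B(x,b)$, Fubini's theorem gives
\[
k(r-2b)^d\,\bar u(z)\le\#(\omega'\cap B(z,r-b))\le n_{\omega'}(x,r)+1.
\]
Hence $\min\{n_{\omega'}(x,r)/k,1\}\ge(r-2b)^d\min\{\bar u(z),1\}-1/k$. Averaging over $z\in B(x,b)$ and over $x$, we find
\[
\psi(r)\ge(r-2b)^d\,\varrho^{-1}\big\langle u_b\min\{\bar u,1\}\big\rangle-1/k.
\]
Now $u_b\min\{\bar u,1\}\ge\varrho^2-|u_b-\varrho|-|\bar u-\varrho|$, and $\langle|\bar u-\varrho|\rangle\le\langle|u_b-\varrho|\rangle\le\sqrt W$. Also $\varrho\ge1/2$. Since $\psi$ is nonnegative and nondecreasing, it follows that for all $r>0$
\[
\psi(r)\ge\min\{r,1\}^d\,(\varrho-4\sqrt W)-2bd-1/k.
\]
We have $\int_0^\infty\min\{r,1\}^d(-dg^*(r))=I^*$ and $b\,g^*(0)\le Cr_0$. Therefore
\begin{equation}\label{eq:sigmastar}
\Sigma^*\ge(\varrho-4\sqrt W)\,I^*-Cr_0-o_k(1).
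\end{equation}

Add \eqref{eq:sigma} and \eqref{eq:sigmastar}, and use $W/(C\delta)-4\sqrt W\,I^*\ge-4C\delta(I^*)^2$. This gives
\[
\Sigma+\Sigma^*\ge\varrho\,d/\delta-C\delta\log^2\delta-o_k(1).
\]
The lemma follows from \eqref{eq:prime} on letting $N\to\infty$ and then $k\to\infty$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)} in Theorem~\ref{thm:main}]
By Theorem~\ref{thm:single}, it suffices to show that $A$ has unit density in measure. Suppose it does not. Then $m>0$, and there are $\beta\in(0,1)$ and $r_j\downarrow0$ with $\mu(Z_\beta(r_j))\ge\beta$.

Fix $k$ and $s=d-\delta$, where $0<\delta\le1/2$. Let $K$ be an $\epsilon$-core with $\epsilon<\beta/2$, and let $m'=\mu(K)$. Put $N=\lceil km'/(v_dr_j^d)\rceil$, and let $\omega$ consist of $N$ independent random points with law $\mu|_K/m'$. Given that one of them equals $x$, the expectation of $n_\omega(x,ur_j)$ is at most $ku^d\,\Theta(x,ur_j)$. By \eqref{eq:layer}, the conditional expectation of its energy is at most
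\[
kr_j^{-s}\Big(1+\int_0^1su^{\delta-1}\,\Theta(x,ur_j)\,du\Big).
\]
For large $j$, the expression in parentheses is at most $(1+\epsilon)d/\delta$ on $K$. On $K\cap Z_\beta(r_j)$, which has probability at least $\beta/(2m)$, this bound improves by at least $\beta(1-u_\beta)/4$. This follows from \eqref{eq:deficit}, because $su^{\delta-1}\ge1/2$. Put $c_\beta=\beta^2(1-u_\beta)/(8m)$. Since $r_j^{-d}\le v_dN/(km')$, we obtain
\[
\mathcal E^k_s(A,N)\le\mathbb E\,E^k_s(\omega)\le N^{1+\sigma}\,\frac{v_d^\sigma k^{1-\sigma}}{(m')^\sigma}\Big((1+\epsilon)\frac d\delta-c_\beta\Big).
\]
Let $j\to\infty$ and then $\epsilon\downarrow0$. By (iii), $c^k_s\le d/\delta-c_\beta$ for all $k$ and all $0<\delta\le1/2$. The constant $c_\beta>0$ depends on neither $k$ nor $\delta$, so this contradicts Lemma~\ref{lem:constant} for small $\delta$.
\end{proof}

\section{The full interaction at the critical exponent}\label{sec:critical}

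When $k=\infty$ and $s=d$, all scales between $N^{-1/d}$ and $1$ contribute equally to the energy. Lemma~\ref{lem:kernel} can then be applied directly at each scale, and no discs are needed.

\begin{proposition}\label{prop:critical}
For every compact $A\subset\R^p$ with $\Hd(A)<\infty$,
\[
\frac{v_d}{\uM(A)}\le\liminf_{N\to\infty}\frac{\mathcal E^\infty_d(A,N)}{N^2\log N}\le\limsup_{N\to\infty}\frac{\mathcal E^\infty_d(A,N)}{N^2\log N}\le\frac{v_d}{\Hd(A)}.
\]
\end{proposition}

\begin{proof}
For the lower bound, assume $M=\uM(A)<\infty$. By \eqref{eq:lift} we may assume $p>2d$. Let $\chi$ be a smooth radial probability density supported in $B(0,\eta)$, and put $H=\Phi*\chi*\chi$. This function is bounded, radial, and nonnegative. Since $\Phi$ decreases radially, its integral over any translate of $\R^d$ is at most $1$. Thus $\int_{\R^d}H\le1$, and
\begin{equation}\label{eq:H}
\int_0^\infty r^{-d}H(z/r)\,\frac{dr}r\le\frac{\|z\|^{-d}}{d\,v_d},\qquad z\ne0.
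\end{equation}
Given $\omega_N\in A^N$, apply \eqref{eq:kernel} to the measure with density $\sum_{x\in\omega_N}r^{-p}\chi((\cdot-x)/r)$. It is supported in $A_{\eta r}$. For $r\le r_0(\eta,A)$ we obtain
\[
\sum_{x,y\in\omega_N}r^{-d}H\Big(\frac{x-y}r\Big)\ge\frac{N^2}{(1+\eta)^{p-d}(M+\eta)}.
\]
Integrate against $dr/r$ over $[N^{-1/d},r_0]$. The diagonal terms contribute at most $H(0)N^2/d$. By \eqref{eq:H},
\[
E^\infty_d(\omega_N)\ge\frac{v_d\,N^2\log N}{(1+\eta)^{p-d}(M+\eta)}-O(N^2).
\]
Let $N\to\infty$ and then $\eta\downarrow0$.

For the upper bound, assume $m>0$. Let $K$ be an $\epsilon$-core with $\epsilon<m$, and put $m'=\mu(K)$. Sample $N'=\lceil(1+\epsilon)N\rceil$ independent points with law $\mu|_K/m'$, and let $h=N^{-1/d}/\log N$. The expected number of points that have another point within $h$ is $O(N^2h^d)=o(N)$. The expected sum of $\|x-y\|^{-d}$ over ordered pairs at distance greater than $h$ is at most
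\[
\frac{(N')^2}{m'}\,\sup_{x\in K}\int_h^\infty d\cdot r^{-d-1}\mu(B(x,r))\,dr\le\big((1+\epsilon)^3+o(1)\big)\frac{v_d}{m'}\,N^2\log N.
\]
By Markov's inequality, for large $N$ there is an outcome in which this sum is at most $1+\epsilon$ times the last bound, and at most $\epsilon N$ points have another point within $h$. Delete those points and any surplus. Then let $N\to\infty$ and $\epsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:full} and~\ref{thm:gamma}]
By Proposition~\ref{prop:weights}, it suffices to verify \eqref{eq:U}. This was done in Section~\ref{sec:proofs} except when $k=\infty$ and $s=d$. In that case, Theorem~\ref{thm:geom} gives $\Md(K)=\Hd(K)$ for each compact $K\subset A$, and Proposition~\ref{prop:critical} applied to $K$ gives \eqref{eq:U}.
\end{proof}

\end{document}
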